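\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Minimal mass blow up for double power gKdV]{Existence and nonexistence of minimal mass blow up for the critical gKdV equation with a double power nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mass critical generalized Korteweg-de Vries equation with a subcritical perturbation, the model case being
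\[
u_t+(u_{xx}+u^5+|u|^{p-1}u)_x=0,\qquad 2\le p<5 .
\]
Let $Q$ be the ground state of the unperturbed equation. Solutions in $H^1$ with $\|u\|_{L^2}<\|Q\|_{L^2}$ are global. We prove that a solution in $H^1$ with $\|u\|_{L^2}=\|Q\|_{L^2}$ can blow up in finite time if and only if
\[
p<\tfrac{11}3 .
\]
In this range, such solutions exist at every energy level. All of them blow up at the rate $\|u_x(t)\|_{L^2}\sim C|T-t|^{-2/(p+1)}$ with an explicit constant, and at a finite point when $p>3$.

The threshold $\frac{11}3$ has no counterpart for the double power Schr\"odinger equation, where Le Coz, Martel and Rapha\"el (Rev. Mat. Iberoam., 32 (2016)) obtained minimal mass blow up for every subcritical focusing power. It is due to the tail attached to the bubble, whose energy is not finite for $p\geq\frac{11}3$. The proof combines an energy-virial estimate in exponentially weighted spaces with sharp bounds on the fluxes of mass and energy through a point moving behind the soliton.
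\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
We study real-valued solutions of
\begin{equation}\label{eq}
u_t+\big(u_{xx}+u^5+g(u)\big)_x=0,\qquad t\in\R,\ x\in\R,
\end{equation}
where
\[
g(u)=\begin{cases}\gamma_+u^p&\text{for }u\ge0,\\ -\gamma_-|u|^p&\text{for }u\le 0,\end{cases}
\qquad 2\le p<5,\qquad \gamma_\pm\in\R\setminus\{0\}.
\]
This covers $\pm|u|^{p-1}u$, $\pm|u|^p$, and the monomials $\pm u^2,\pm u^3,\pm u^4$. Set $G(u)=\int_0^ug$. The mass and the energy
\[
M(u)=\int u^2,\qquad E(u)=\int\Big(\frac12u_x^2-\frac16u^6-G(u)\Big)
\]
are conserved. The equation is invariant under translations and under $(t,x)\mapsto(-t,-x)$. Changing $u$ into $-u$ exchanges $\gamma_+$ and $\gamma_-$. There is no scaling invariance. The Cauchy problem is locally well-posed in $H^1$, and a solution ceases to exist at a finite time only if $\|u_x(t)\|_{L^2}\to\infty$ at that time; see Lemma~\ref{le:cauchy}, which also fixes the class of solutions. We then say that it blows up.

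The ground state $Q(x)=(3\operatorname{sech}^2(2x))^{1/4}$ solves $Q''+Q^5=Q$. By Weinstein's sharp inequality \cite{We83},
\[
E(u)\ge\frac12\Big(1-\frac{M(u)^2}{M(Q)^2}\Big)\|u_x\|_{L^2}^2-C\,M(u)^{\frac{p+3}4}\|u_x\|_{L^2}^{\frac{p-1}2}.
\]
Hence solutions with $M(u)<M(Q)$ are global. This paper determines when finite time blow up occurs at the mass $M(Q)$. By the symmetries, it suffices to consider blow up as $t\downarrow0$.

\begin{theorem}[Existence]\label{th1}
Let $2\le p<\frac{11}3$ and $\gamma_+>0$. For every $E_0\in\R$, there exist $t_0>0$ and a solution $S\in C((0,t_0]:H^1(\R))$ of \eqref{eq} which blows up as $t\downarrow0$ and satisfies
\[
M(S)=M(Q),\qquad E(S)=E_0 .
\]
It satisfies \eqref{th:profile}--\eqref{th:rate} below with $\iota=+$.
\end{theorem}

\begin{theorem}[Rigidity and nonexistence]\label{th2}
Let $2\le p<5$. Let $u\in C((0,t_0]:H^1(\R))$ be a solution of \eqref{eq} with $M(u)=M(Q)$ which blows up as $t\downarrow0$. Then
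\[
p<\tfrac{11}3 .
\]
Moreover, there exist a sign $\iota\in\{+,-\}$ with $\gamma_\iota>0$ and $C^1$ functions $\lambda>0$ and $\sigma$ such that, as $t\downarrow0$,
\begin{gather}
\iota\lambda^{\frac12}(t)\,u\big(t,\lambda(t)\cdot+\sigma(t)\big)\to Q\quad\text{in }H^1(\R),\label{th:profile}\\
\lambda(t)\sim(\ell t)^{\frac2{p+1}},\qquad \sigma'(t)\sim(\ell t)^{-\frac4{p+1}},\qquad \ell=2(5-p)\gamma_\iota\frac{\int Q^{p+1}}{(\int Q)^2}.\label{th:rate}
\end{gather}
In particular, $\|u_x(t)\|_{L^2}\sim\|Q'\|_{L^2}(\ell t)^{-\frac2{p+1}}$.
\end{theorem}

\begin{corollary}
Equation \eqref{eq} has an $H^1$ solution with $M(u)\le M(Q)$ blowing up in finite time if and only if $p<\frac{11}3$ and $\max(\gamma_+,\gamma_-)>0$.
\end{corollary}

For instance, minimal mass blow up occurs for the nonlinearities $u^5\pm u^2$ and $u^5+u^3$. For $u^5-u^3$, $u^5\pm u^4$ and $u^5+|u|^3u$, all solutions with $M(u)\le M(Q)$ are global. By \eqref{th:rate}, the bubble goes to infinity when $p\le3$, and converges to a finite point when $3<p<\frac{11}3$.

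\subsection{Comments and references}
We first recall the unperturbed case $g=0$. Martel and Merle \cite{MM02} excluded minimal mass blow up under a one-sided decay assumption on the data. Without this assumption, Martel, Merle and Rapha\"el \cite{MMR2} proved that a minimal mass blow up solution exists and is unique up to symmetries. It has positive energy, its rate is $t^{-1}$, and its bubble goes to infinity. See \cite{CM} for its asymptotics, and the preprint \cite{ZLL} for the global dynamics at and below the mass $M(Q)$. Lan \cite{Lan} studied the flow near $Q$ under a small defocusing \emph{supercritical} perturbation. To our knowledge, the threshold problem with a subcritical perturbation had not been solved for any $p$.

For the mass critical Schr\"odinger equation, minimal mass blow up was classified by Merle \cite{Me93}. Rapha\"el and Szeftel \cite{RS} constructed minimal elements without the pseudo-conformal symmetry. The closest result to Theorem~\ref{th1} is due to Le Coz, Martel and Rapha\"el \cite{LMR}. For the double power Schr\"odinger equation in dimensions $1$, $2$ and $3$, they construct minimal mass blow up solutions at every energy, for \emph{every} focusing subcritical power. They also show global existence at the threshold for defocusing perturbations. Theorem~\ref{th2} shows that the first of these results does not carry over to \eqref{eq}: a focusing term of degree $p\ge\frac{11}3$, however small its coefficient, removes the minimal mass blow up of \cite{MMR2}.

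A related nonexistence result is known for the two-dimensional cubic Zakharov-Kuznetsov equation. It has no minimal mass blow up in $H^1$ by Chen, Lan and Yuan \cite{CLY}, although Lan and Yuan \cite{LY} found such a solution at lower regularity. For \eqref{eq}, both existence and nonexistence in $H^1$ occur within one family, and we locate the transition, including the endpoint.

For $g=0$ and mass above $M(Q)$, finite point blow up was discovered by Martel and Pilod \cite{MP24,MP26}. In \cite{MP26} it is driven by a prescribed residue, which belongs to $H^1$ exactly when the blow up exponent exceeds $\frac37$. This is also the value of $\frac2{p+1}$ at $p=\frac{11}3$. Here nothing is prescribed, and the restriction is proved to be necessary for all minimal mass solutions.

We do not address uniqueness, blow up in infinite time, or masses above $M(Q)$. The restriction $p\ge2$ ensures that $g'$ is locally Lipschitz, which we use in the Cauchy theory and in the nonlinear estimates.

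\subsection{Notation}
We write $(\cdot,\cdot)$ for the scalar product of $L^2$, and
\[
\Lambda=\tfrac12+y\partial_y,\qquad \cL=-\partial_y^2+1-5Q^4,\qquad f(u)=u^5+g(u),\qquad F(u)=\tfrac16u^6+G(u).
\]
For $\kappa>0$, let $f_\kappa(U)=U^5+\kappa g(U)$ and $F_\kappa(U)=\frac16U^6+\kappa G(U)$. We use the constants
\[
\alpha=\frac{5-p}2\in\Big(0,\frac32\Big],\qquad m=\frac14\int Q,\qquad \Gamma=\int G(Q),\qquad k=\frac{\alpha\Gamma}{2m^2}.
\]
Thus $p<\frac{11}3$ means $\alpha>\frac23$, and $\Gamma$ has the sign of $\gamma_+$. For $0<a\le1$, set
\[
\|w\|_{j,a}^2=\sum_{i=0}^j\int(\partial_y^iw)^2e^{ay},\qquad \|w\|_\loc^2=\int w^2e^{-|y|}\le\|w\|_{0,a}^2 .
\]
Finally, $\mathcal Y$ is the space of smooth functions all of whose derivatives are $O((1+|y|)^re^{-|y|})$, with $r$ depending on the derivative. The letters $c$ and $C$ denote positive constants.

\subsection{Outline of the proof}
At scale $\lambda$, the perturbation has size $\kappa=\lambda^\alpha$. We write the rescaled solution as $Q+bP+\kappa R+w$, where $P$ is the profile of \cite{MMR1}, which has a nonzero limit at $-\infty$. Formally, $\lambda_s/\lambda\approx-b$ in the rescaled time $s$, and finiteness of the energy forces $b\approx-k\kappa$. This gives \eqref{th:rate}. The soliton then leaves behind a tail of height $\kappa$ and length $\kappa^{-1}$ in rescaled variables. The energy of this tail is of order $\lambda^{-2}\kappa^3=\lambda^{3\alpha-2}$, which explains the condition $\alpha>\frac23$.

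Section~\ref{sec:profile} sets up the decomposition. In Section~\ref{sec:w}, we prove $w=O(\kappa^2)$ in a weighted norm. We use a version of the energy-virial functional of \cite{MMR1}, based on the virial inequality of \cite{MM00}. We work with exponential weights, as in \cite{Kato,PW}, so that $P$ needs no cut-off. In Section~\ref{sec:flux}, we split the mass and the energy at a distance $O(|\ln\lambda|)$ behind the soliton and estimate the fluxes. The parameter $b$ is then read off the energy instead of a differential equation. This device is used with the total energy in \cite{MP17}; we apply it to the localized energy. Section~\ref{sec:exist} proves Theorem~\ref{th1} by the compactness scheme of \cite{Me90,RS,MMR2}. Section~\ref{sec:rigid} proves Theorem~\ref{th2}. No decay is assumed there, so we first show that the estimates of Section~\ref{sec:w} apply to every minimal mass blow up solution.

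\section{Blow up profile}\label{sec:profile}

\subsection{Cauchy problem and local conservation laws}
The following facts are standard for smooth nonlinearities. We indicate why they hold for $p\ge2$.

\begin{lemma}[\cite{KPV,Kato}]\label{le:cauchy}
{\rm(i)} For every $A>0$ there is $\tau>0$ such that each $u_0$ with $\|u_0\|_{H^1}\le A$ generates a solution $u\in C([-\tau,\tau]:H^1)$. It is unique among solutions for which
\[
\|u\|_X=\|u\|_{L^\infty_tH^1_x}+\|u_x\|_{L^\infty_xL^2_t}+\|u_{xx}\|_{L^\infty_xL^2_t}+\|u\|_{L^2_xL^\infty_t}+\|u_x\|_{L^4_tL^\infty_x}<\infty .
\]
On this set of data, the flow is Lipschitz continuous for the $L^2$ norm. The mass and the energy are conserved.

{\rm(ii)} Let $H(t,x)$ be bounded, $C^1$ in $t$ and smooth in $x$, with $H_t,H_x,H_{xx},H_{xxx}$ exponentially decaying in $x$. With $e(u)=\frac12u_x^2-F(u)$,
\begin{align}
\frac d{dt}\int u^2H&=\int u^2(H_t+H_{xxx})-\int\big(3u_x^2-2uf(u)+2F(u)\big)H_x,\label{kato1}\\
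\frac d{dt}\int e(u)H&=\int e(u)H_t+\frac12\int u_x^2H_{xxx}-\int\Big(\frac12\big(u_{xx}+f(u)\big)^2+u_{xx}^2-f'(u)u_x^2\Big)H_x.\label{kato2}
\end{align}

{\rm(iii)} If $a>0$ and $e^{ax/2}u(t_1)\in H^1$, then $e^{ax/2}u\in C([t_1,t_2]:H^1)\cap L^2([t_1,t_2]:H^2)$ for every $t_2>t_1$ in the interval of existence.
\end{lemma}

\begin{proof}
The linear estimates of \cite{KPV} give $\|e^{-t\partial_x^3}u_0\|_X\lesssim\|u_0\|_{H^1}$ for $\tau\le1$. They also give $\|e^{-t\partial_x^3}u_0\|_Y\lesssim\|u_0\|_{L^2}$, where $\|z\|_Y=\|z\|_{L^\infty_tL^2_x}+\|z_x\|_{L^\infty_xL^2_t}$. On bounded sets, $|f'(u)|\lesssim|u|$ and $|f''|\lesssim1$. Hence, on a ball of $X$,
\[
\|f(u)_x\|_{L^2_tH^1_x}\lesssim\|u\|_X^2,\qquad \|(f(u)-f(v))_x\|_{L^2_tL^2_x}\lesssim(\|u\|_X+\|v\|_X)\|u-v\|_Y .
\]
The Duhamel formula gains a factor $\tau^{1/2}$. It therefore defines a contraction of a ball of $X$ for the distance of $Y$, for which the ball is complete. Since $f(u)_x\in L^2_tH^1_x$ and $u_{xx}\in L^\infty_xL^2_t$, the conservation laws and (ii) follow by mollifying $u$ in $x$ and integrating by parts.

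For (iii), apply (ii) with $H=Ke^{ax}/(K+e^{ax})$, use that $u$ is bounded and Gronwall's lemma, and let $K\to\infty$. Then $z=e^{ax/2}u$ satisfies $z\in L^2_tH^2_x$ and $z_t+z_{xxx}\in L^2_tL^2_x$, which gives continuity in $H^1$.
\end{proof}

The last observation also justifies, by mollification, the weighted computations of Section~\ref{sec:w}. Differential inequalities are understood in integrated form.

\subsection{Ground state and correctors}
We use the following known results.

\begin{lemma}\label{le:L}
{\rm(i)} $\cL Q'=0$, $\cL\Lambda Q=-2Q$ and $(Q,\Lambda Q)=0$. For every even $h\in\mathcal Y$, the equation $\cL z=h$ has an even solution $z\in\mathcal Y$.

{\rm(ii)} There is $\mu>0$ such that, for all $v\in H^1$,
\begin{gather}
(\cL v,v)\ge\mu\|v\|_{H^1}^2-\mu^{-1}\big((v,Q)^2+(v,\Lambda Q)^2+(v,y\Lambda Q)^2\big),\label{coer}\\
\int\big(3v_y^2+v^2-5Q^4v^2+20yQ'Q^3v^2\big)\ge\mu\|v\|_{H^1}^2-\mu^{-1}\big((v,Q)^2+(v,y\Lambda Q)^2\big).\label{virial}
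\end{gather}

{\rm(iii)} There is a smooth function $P_0$ with $P_0'\in\mathcal Y$, $(\cL P_0)'=\Lambda Q$, $P_0(+\infty)=0$, $P_0(-\infty)=2m$ and $(P_0,Q)=m^2$.

{\rm(iv)} If $M(v_n)=M(Q)$ and $\int(\frac12(v_n')^2-\frac16v_n^6)=o(\|v_n'\|_{L^2}^2)$, then $\iota_n\lambda_n^{1/2}v_n(\lambda_n\cdot+\sigma_n)\to Q$ in $H^1$ for some signs $\iota_n$ and some $\lambda_n>0$, $\sigma_n\in\R$.
\end{lemma}

For (i), \eqref{coer} and (iii), see \cite[Lemma 2.1 and Proposition 2.2]{MMR1}. Inequality \eqref{virial} is \cite[Proposition 4]{MM00}, in the form recalled in \cite[(3.16)]{CM}. For (iv), see \cite{We86,Me01}.

We have $(\Lambda Q,y\Lambda Q)=(Q',\Lambda Q)=0$ and $(Q',y\Lambda Q)=\|\Lambda Q\|_{L^2}^2$. Adding multiples of $\Lambda Q$ and $Q'$ to $P_0$, we obtain a function $P$ orthogonal to $\Lambda Q$ and $y\Lambda Q$ such that
\[
(\cL P)'=\Lambda Q+c_1Q',\qquad P(+\infty)=0,\qquad P(-\infty)=2m,\qquad (P,Q)=m^2 .
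\]
Likewise, there is an even $R\in\mathcal Y$, orthogonal to $\Lambda Q$ and $y\Lambda Q$, with $\cL R=g(Q)+c_2Q$. Here $c_1,c_2$ are real constants. Moreover,
\begin{equation}\label{RQ}
(R,Q)=-\tfrac12(g(Q),\Lambda Q)=-\tfrac{p-1}4\Gamma=-\big(1-\tfrac\alpha2\big)\Gamma .
\end{equation}

\subsection{Decomposition of the solution}
Suppose that a solution stays close to $Q$ in $H^1$, up to scaling and translation. By the implicit function theorem (see \cite{MMR1}), there are $C^1$ functions $\lambda>0$ and $\sigma$ such that
\begin{equation}\label{decomp}
u(t,x)=\lambda^{-\frac12}U(s,y),\quad y=\frac{x-\sigma}\lambda,\quad \frac{ds}{dt}=\frac1{\lambda^3},\quad U=Q+\e,\quad (\e,\Lambda Q)=(\e,y\Lambda Q)=0,
\end{equation}
with $\e$ small in $H^1$. We view functions of time as functions of $t$ or of $s$, and set
\[
\kappa=\lambda^\alpha,\qquad \beta=\frac{\lambda_s}\lambda,\qquad \nu=\frac{\sigma_s}\lambda-1 .
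\]
Then
\begin{equation}\label{eqU}
U_s+\big(U_{yy}-U+f_\kappa(U)\big)_y=\beta\Lambda U+\nu U_y .
\end{equation}

\begin{lemma}\label{le:cons}
There is $\delta_1>0$ such that, if $\|\e\|_{H^1}\le\delta_1$, $\lambda\le1$ and $d:=|M(u)-M(Q)|\le1$, then
\[
c\|\e\|_{H^1}^2\le\Gamma\kappa+C\big(\lambda^2|E(u)|+d+\kappa^2\big),\qquad |(\e,Q)|\le\|\e\|_{L^2}^2+d .
\]
\end{lemma}

\begin{proof}
The second bound follows from $M(u)-M(Q)=2(\e,Q)+\|\e\|_{L^2}^2$. Since $\int(\frac12Q'^2-\frac16Q^6)=0$, expanding $\lambda^2E(u)=\int(\frac12U_y^2-F_\kappa(U))$ gives
\[
\lambda^2E(u)+\tfrac12\big(M(u)-M(Q)\big)=\tfrac12(\cL\e,\e)-\Gamma\kappa+O\big(\|\e\|_{H^1}^3+\kappa\|\e\|_{H^1}\big).
\]
We conclude by \eqref{coer}.
\end{proof}

In the rest of this section and in Sections~\ref{sec:w}--\ref{sec:flux}, we assume that on some time interval
\begin{equation}\label{H}
\lambda\le\lambda_0,\qquad \|\e\|_{H^1}^2+|(\e,Q)|\le C_0\kappa. \tag{H}
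\end{equation}
Constants may depend on $C_0$ but not on $\lambda_0$, which is taken small enough. Define $b$ and $w$ by
\begin{equation}\label{defb}
\e=bP+\kappa R+w,\qquad (\e,Q)=m^2b-\big(1-\tfrac\alpha2\big)\Gamma\kappa .
\end{equation}
By \eqref{RQ},
\begin{equation}\label{ortho}
(w,Q)=(w,\Lambda Q)=(w,y\Lambda Q)=0 .
\end{equation}
Note that $w$ is bounded, but does not belong to $L^2$ if $b\neq0$.

\begin{lemma}\label{le:mod}
Under \eqref{H},
\begin{equation}\label{rough}
|b|+\|w\|_{L^\infty}^2+\|w_y\|_{L^2}^2\lesssim\kappa,\qquad |\beta|+|\nu|\lesssim\kappa+\|w\|_\loc\lesssim\kappa^{\frac12}.
\end{equation}
Moreover, with $N=(Q+\e)^5-Q^5-5Q^4\e+\kappa(g(Q+\e)-g(Q))$,
\begin{equation}\label{eqw}
\begin{aligned}
w_s&=(\cL w)_y+(\beta+b)\Lambda Q+(\nu+c_1b+c_2\kappa)Q'-b_sP+\beta\Lambda w+Z,\\
Z&=-\alpha\beta\kappa R+\beta\Lambda(bP+\kappa R)+\nu\e_y-N_y .
\end{aligned}
\end{equation}
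\end{lemma}

\begin{proof}
The first bound in \eqref{rough} follows from \eqref{H} and \eqref{defb}. By \eqref{eqU},
\[
\e_s=(\cL\e)_y-\kappa g(Q)'-N_y+\beta\Lambda(Q+\e)+\nu(Q+\e)_y,
\]
and $|N|\lesssim(\kappa+|\e|)|\e|$. Taking scalar products with $\Lambda Q$ and $y\Lambda Q$ gives $|\beta|+|\nu|\lesssim\kappa+\|\e\|_\loc$, which is the second bound. Inserting \eqref{defb} and the equations of $P$ and $R$ gives \eqref{eqw}.
\end{proof}

\section{Control of the remainder}\label{sec:w}

\subsection{Linear energy-virial estimate}
Let
\[
\mathcal Aw=(\cL w)_y+\pi_1(w)\Lambda Q+\pi_2(w)Q',\qquad
\pi_1(w)=\frac{(w,\cL(\Lambda Q)')}{\|\Lambda Q\|_{L^2}^2},\quad \pi_2(w)=\frac{(w,\cL(y\Lambda Q)')}{\|\Lambda Q\|_{L^2}^2}.
\]
For constants $B$ and $\eta$ to be fixed, set $\zeta=B\tanh(y/B)$, $W=1-5Q^4+\eta\zeta$ and
\[
\cB_a(w,z)=\int(w_yz_y+Wwz)e^{ay}.
\]

\begin{lemma}\label{le:lin}
There exist $B,\eta>0$ with $\eta B\le1$, and $a_0\in(0,\frac18]$, such that for $0<a\le a_0$ and $w$ satisfying \eqref{ortho},
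\[
c\|w\|_{1,a}^2\le\cB_a(w,w)\le C\|w\|_{1,a}^2,\qquad 2\cB_a(w,\mathcal Aw)\le-\frac a4\|w\|_{2,a}^2 .
\]
\end{lemma}

\begin{proof}
In this proof, constants do not depend on $B\ge10$, $\eta\le B^{-1}$ or $a\le B^{-2}$. Let $\phi=e^{ay}$ and $V=5Q^4$. The function $z=\phi^{1/2}w$ satisfies \eqref{ortho} up to errors $O(a\|z\|_{L^2})$, and $\cB_a(w,w)=(\cL z,z)+O((a+\eta B)\|z\|_{H^1}^2)$. So the first claim follows from \eqref{coer} when $a$ and $\eta B$ are small.

Let $\rho=(\phi\zeta')^{1/2}=e^{ay/2}\operatorname{sech}(y/B)$ and $v=\rho w$. Then $|\rho'|+|\rho''|\lesssim B^{-1}\rho$ and $\|w\|_\loc\lesssim\|v\|_{L^2}$. Also, $v$ satisfies \eqref{ortho} up to errors $O(B^{-1}\|v\|_{L^2})$.

\emph{Virial part.} Integrating by parts,
\[
2\int\phi\zeta w(\cL w)_y=-\int(\phi\zeta)'(3w_y^2+w^2-Vw^2)-\int\phi\zeta V'w^2+\int(\phi\zeta)'''w^2 .
\]
We have $(\phi\zeta)'=\rho^2+O(aB\phi)$ and $(\phi\zeta)'''=O(B^{-1}\rho^2+aB\phi)$. Also $\phi\zeta=\rho^2\zeta/\zeta'$, with $|(\zeta/\zeta'-y)V'|\lesssim B^{-1}$. Hence the right-hand side equals
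\[
-\int(3v_y^2+v^2-Vv^2+yV'v^2)+O\big(B^{-1}\|v\|_{H^1}^2+aB\|w\|_{1,a}^2\big).
\]
By \eqref{virial}, for $B$ large it is at most $-\frac\mu2\|v\|_{H^1}^2+CaB\|w\|_{1,a}^2$.

\emph{Energy part.} Integrating by parts,
\begin{align*}
2\int\phi\big(w_y(\cL w)_{yy}+(1-V)w(\cL w)_y\big)&=2\int\phi\,(\cL w)_y(\cL w-aw_y)\\
&=-a\int\phi\big((\cL w)^2-2(\cL w)(w_{yy}+aw_y)\big).
\end{align*}
The terms without $V$ give $-a\int\phi(3w_{yy}^2+4w_y^2+w^2)+O(a^2\|w\|_{2,a}^2)$. Since $\phi V\lesssim\rho^2$, the other terms are $O(a\|v\|_{L^2}\|w\|_{2,a})$. For $a$ small, this part is at most $-\frac a2\|w\|_{2,a}^2+Ca\|v\|_{L^2}^2$.

\emph{Modulation terms.} Let $h=\Lambda Q$ or $h=Q'$. By \eqref{ortho} and $yQ'=\Lambda Q-\frac12Q$, we have $(w,\cL h)=(w,yh)=0$. Thus
\[
\cB_a(w,h)=\int w\big((\phi-1)\cL h-a\phi h'+\eta(\phi\zeta-y)h\big)=O\big((a+\eta B^{-1})\|v\|_{L^2}\big).
\]
Moreover, $|\pi_1(w)|+|\pi_2(w)|\lesssim\|v\|_{L^2}$.

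Adding the three contributions,
\[
2\cB_a(w,\mathcal Aw)\le-a\big(\tfrac12-C\eta B\big)\|w\|_{2,a}^2-\big(\tfrac\mu2\eta-Ca-C\eta B^{-1}\big)\|v\|_{H^1}^2 .
\]
We choose $B$ large, then $\eta$ so that $\eta B$ is small, and finally $a_0$ small.
\end{proof}

After integration by parts, $\cB_a(w,\mathcal Aw)$ involves only two derivatives of $w$, and it is used in this form below. We now fix $a_*\in(0,a_0]$ so small that
\begin{equation}\label{delta}
\delta:=\frac{48a_*}\alpha\le\frac12,\qquad\text{and}\qquad (3-\delta)\alpha>2\quad\text{if }\alpha>\tfrac23 .
\end{equation}

\subsection{Nonlinear estimate}
An exponential weight is not compatible with a decreasing scale. We therefore measure it with a nondecreasing reference scale $\bar\lambda$.

\begin{proposition}\label{pr:w}
Let $\theta\in(0,1]$ and assume \eqref{H} on $[s_1,s_2]$, with $\lambda_0$ small depending on $\theta$. Let $\bar\lambda$ be a Lipschitz function such that
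\[
\theta\bar\lambda\le\lambda\le\bar\lambda,\qquad 0\le\bar\beta:=\bar\lambda_s/\bar\lambda\lesssim\kappa^{\frac12}.
\]
Set $a=a_*\lambda/\bar\lambda$, $\cN=\|w\|_{1,a}$ and $\cF=\cB_a(w,w)$, and assume $\cN(s_1)<\infty$. Then on $[s_1,s_2]$, with constants depending on $\theta$,
\begin{gather}
\cF_s+c\|w\|_{2,a}^2\le C\kappa^4,\label{Fs}\\
\cN^2(s)\lesssim\kappa^4(s)\Big(1+e^{-c(s-s_1)}\frac{\cN^2(s_1)}{\kappa^4(s_1)}\Big),\label{Nbound}\\
|\beta+b|\lesssim\kappa^2+\cN.\label{betab}
\end{gather}
\end{proposition}

\begin{proof}
In the original variables, the weight is $\exp(a_*(x-\sigma)/\bar\lambda)$. Its rate does not increase, so $\cN$ stays finite by Lemma~\ref{le:cauchy}(iii).

Since $g'$ is locally Lipschitz, $|N_y|\lesssim(\kappa+|\e|)(|\e|+|\e_y|)$. The functions $P$, $P'$ and $\Lambda P$ are bounded and have finite norm $\|\cdot\|_{0,a}$. By \eqref{rough}, we obtain
\[
\|Z\|_{0,a}\lesssim\kappa^2+\kappa^{\frac12}\cN .
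\]
Taking the scalar products of \eqref{eqw} with $Q$, $\Lambda Q$ and $y\Lambda Q$, and using \eqref{ortho},
\[
|b_s|+|\beta+b-\pi_1(w)|+|\nu+c_1b+c_2\kappa-\pi_2(w)|\lesssim\kappa^2+\kappa^{\frac12}\cN .
\]
This gives \eqref{betab}. It also gives $w_s=\mathcal Aw+\beta\Lambda w+\tilde Z$ with $\|\tilde Z\|_{0,a}\lesssim\kappa^2+\kappa^{1/2}\cN$.

Integration by parts yields $|\cB_a(w,\tilde Z)|\lesssim\|w\|_{2,a}\|\tilde Z\|_{0,a}$ and
\[
2\cB_a(w,\Lambda w)=\int(2w_y^2-yW'w^2)e^{ay}-a\int y(w_y^2+Ww^2)e^{ay}.
\]
Since $a_s=a(\beta-\bar\beta)$ and $yW'$ is bounded, Lemma~\ref{le:lin} gives
\[
\cF_s\le-\frac a4\|w\|_{2,a}^2+C\|w\|_{2,a}\big(\kappa^2+\kappa^{\frac12}\cN\big)-a\bar\beta\int y(w_y^2+Ww^2)e^{ay}.
\]
We split the last term into three regions. On $y>0$, we have $W\ge-5Q^4$, so the contribution is at most $C\kappa^{1/2}\cN^2$. On $-\kappa^{-1/4}<y<0$, it is at most $C\kappa^{1/4}\cN^2$. On $y<-\kappa^{-1/4}$, it is at most $Ce^{-c\kappa^{-1/4}}\lesssim\kappa^4$ by \eqref{rough}. This proves \eqref{Fs}.

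As $|\kappa_s/\kappa|\lesssim\kappa^{1/2}$ is small, we deduce $(\kappa^{-4}\cF)_s+c\kappa^{-4}\cF\le C$. Integrating gives \eqref{Nbound}.
\end{proof}

\section{Localized mass and energy}\label{sec:flux}

Let $\psi(z)=(1+e^{-z/4})^{-1}$, so that $|\psi''|\le\frac14\psi'$, $|\psi'''|\le\frac1{16}\psi'$ and $\psi'\le e^{-|z|/4}$. Set
\[
D=48|\ln\lambda|,\qquad \Psi(s,y)=\psi(y+D).
\]
We define the right and left parts of the mass and of the energy by
\[
M_r=\int U^2\Psi,\quad E_r=\frac1{\lambda^2}\int\Big(\frac12U_y^2-F_\kappa(U)\Big)\Psi,\quad M_l=M(u)-M_r,\quad E_l=E(u)-E_r .
\]
The fluxes are measured by
\[
\cM=\int U^2\Psi_y,\qquad \cD=\int(U_y^2+U_{yy}^2)\Psi_y,\qquad \Pi=\int\big(U^6+\kappa|U|^{p+1}\big)\Psi_y .
\]
We use that $1-\Psi\le\lambda^{12}e^{-y/4}$, and that $\lambda^5\le\kappa^{10/3}$ because $\alpha\le\frac32$.

\subsection{Flux estimates}
\begin{lemma}\label{le:flux}
Under \eqref{H},
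\begin{gather}
(M_l)_s\ge\tfrac12\cM-C\lambda^5,\qquad \Pi\lesssim\kappa^{\frac32}\cM+\lambda^5,\label{massflux}\\
\tfrac14\cD-C(\Pi+\lambda^5)\le\lambda^2(E_l)_s\le C(\cD+\Pi+\lambda^5),\label{enflux}\\
0\le M_l\lesssim\kappa,\qquad \lambda^2E_l=\frac12\int U_y^2(1-\Psi)+O\big(\kappa^3+\kappa^{\frac{p+3}2}\big).\label{left}
\end{gather}
\end{lemma}

\begin{proof}
As a function of $(t,x)$, $\Psi$ satisfies $\lambda^3\partial_t\Psi=-\omega\Psi_y$, where
\[
\omega=1+\nu+\beta(y+48).
\]
After rescaling, \eqref{kato1} and \eqref{kato2} become
\begin{align*}
(M_l)_s&=\int\big(3U_y^2+\omega U^2-2Uf_\kappa(U)+2F_\kappa(U)\big)\Psi_y-\int U^2\Psi_{yyy},\\
\lambda^2(E_l)_s&=\int\Big(\frac12\big(U_{yy}+f_\kappa(U)\big)^2+U_{yy}^2+\Big(\frac\omega2-f_\kappa'(U)\Big)U_y^2-\omega F_\kappa(U)\Big)\Psi_y-\frac12\int U_y^2\Psi_{yyy}.
\end{align*}
Let $\Omega=[-\kappa^{-1/4},-D/2]$. Outside $\Omega$, we have $(1+|y|)\Psi_y\lesssim\lambda^5$. Since $U$ is bounded in $H^1$, all the terms not involving $U_{yy}$ contribute $O(\lambda^5)$ there. On $\Omega$, we have $\omega=1+O(\kappa^{1/4})$ and $|U|\lesssim\kappa^{1/2}$, by \eqref{rough} and \eqref{H}. Finally, $f_\kappa(U)^2+|F_\kappa(U)|\lesssim U^6+\kappa|U|^{p+1}$ everywhere. Together with $|\Psi_{yyy}|\le\frac1{16}\Psi_y$ and $p\ge2$, these facts give \eqref{massflux} and \eqref{enflux}.

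For \eqref{left}, the contribution of $Q$ to the integrals against $1-\Psi$ is $O(\lambda^{12})$, while $\int|\e|^q\lesssim\kappa^{q/2}$ for $q\ge2$.
\end{proof}

\subsection{Expansions}
\begin{lemma}\label{le:exp}
Assume that at some time \eqref{H} holds and $\|w\|_{1,a}\lesssim\kappa^2$, where $a\in[\theta a_*,a_*]$. Then
\begin{gather}
\int(U-2mb)^2\Psi_y\lesssim\kappa^3,\qquad \cD\lesssim\kappa^{-\delta}\|w\|_{2,a}^2+\lambda^5,\qquad \Pi\lesssim\kappa^{p+2}+\kappa^5+\lambda^5,\label{fine}\\
M_r=M(Q)+2m^2b-(2-\alpha)\Gamma\kappa+O(\kappa^{\frac32}),\label{Mr}\\
\lambda^2E_r=-m^2(b+k\kappa)+O(\kappa^{\frac32}).\label{Er}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{delta},
\begin{equation}\label{Psiw}
\Psi_y\le\Psi\le e^{a(y+D)}\le\kappa^{-\delta}e^{ay}.
\end{equation}
Write $U-2mb=z+w$ with $z=Q+b(P-2m)+\kappa R$. The function $z$ and its derivatives are bounded, and are $O(\lambda^{12})$ for $y\le-D/2$. Hence $\int(z^2+z_y^2+z_{yy}^2)\Psi_y\lesssim\lambda^5$. With \eqref{Psiw}, this gives the first two bounds in \eqref{fine}. For $y\le-D/2$, we have $|U|\lesssim\kappa+|w|$ and $|w|\lesssim\kappa^{1/2}$, so that
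\[
U^6+\kappa|U|^{p+1}\lesssim\kappa^6+\kappa^{p+2}+\kappa^{\frac32}w^2 .
\]
This gives the third bound, since $\delta\le\frac12$.

Next, $\|\e\|_\loc\lesssim\kappa$ and $\int(\e^2+\e_y^2)\Psi\lesssim\kappa^2D+\kappa^{4-\delta}\lesssim\kappa^{3/2}$. Expanding around $Q$, we find
\[
M_r=M(Q)+2(\e,Q)+O(\kappa^{\frac32}),\qquad \lambda^2E_r=-(\e,Q)-\Gamma\kappa+O(\kappa^{\frac32}).
\]
We conclude by \eqref{defb} and the definition of $k$.
\end{proof}

\section{Uniform estimates and compactness}\label{sec:exist}

In this section we prove Theorem~\ref{th1}. Thus $\alpha>\frac23$ and $k>0$. Constants may depend on $E_0$ but not on $n$. Set
\[
\Theta(\lambda)=\lambda^{-2}\big(\kappa^{3-\delta}+\kappa^{\frac{p+3}2}\big)+\lambda .
\]
This is a sum of positive powers of $\lambda$, by \eqref{delta} and because $(5-p)(p+3)>8$ for $2\le p<\frac{11}3$.

\subsection{A sequence of solutions}
Let $\lambda^{in}=1/n$ and $\kappa^{in}=n^{-\alpha}$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Set
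\[
P_n=\chi(\kappa^{in}y)P+d_n\Lambda Q+e_nQ',
\]
where $d_n,e_n=O(e^{-c/\kappa^{in}})$ are chosen so that $P_n$ is orthogonal to $\Lambda Q$ and $y\Lambda Q$. For $b^{in}\in[-2k\kappa^{in},0]$, let $u_n$ be the solution with data
\[
u_n(0,x)=(\lambda^{in})^{-\frac12}\big(Q+b^{in}P_n+\kappa^{in}R\big)\big(x/\lambda^{in}\big).
\]
At $t=0$, the decomposition \eqref{decomp} has $\lambda=\lambda^{in}$. Since $\|P_n\|_{L^2}^2\lesssim1/\kappa^{in}$, assumption \eqref{H} holds, and
\[
|M(u_n)-M(Q)|\lesssim\kappa^{in},\qquad |b-b^{in}|+\|w\|_{1,a_*}\lesssim(\kappa^{in})^2,\qquad \int U_y^2(1-\Psi)\lesssim(\kappa^{in})^3 .
\]
By \eqref{left} and \eqref{Er},
\begin{equation}\label{init}
|E_l(0)|\lesssim\Theta(\lambda^{in}),\qquad (\lambda^{in})^2E(u_n)=-m^2(b^{in}+k\kappa^{in})+O\big((\kappa^{in})^{\frac32}\big).
\end{equation}
For $n$ large, the intermediate value theorem provides $b^{in}$ such that $E(u_n)=E_0$. We fix this value. It satisfies $b^{in}\sim-k\kappa^{in}$, so $\beta(0)\sim k\kappa^{in}$ by \eqref{betab}.

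\begin{proposition}\label{pr:unif}
There is $t_0>0$ such that, for $n$ large, $u_n$ exists on $[0,t_0]$ and satisfies there \eqref{H} and
\begin{equation}\label{unif}
\|w\|_{1,a_*}\lesssim\kappa^2,\qquad |E_l|\lesssim\Theta(\lambda),\qquad \tfrac12k\kappa\le\beta\le2k\kappa .
\end{equation}
\end{proposition}

\begin{proof}
Let $[0,T_n)$ be the largest interval on which $u_n$ exists and satisfies \eqref{decomp} with
\[
\|\e\|_{H^1}<\delta_1,\qquad \lambda<\lambda_0,\qquad \beta>\tfrac12k\kappa .
\]
On this interval $\lambda$ increases, so $|M(u_n)-M(Q)|\lesssim\kappa$. Lemma~\ref{le:cons} gives \eqref{H}, with $C_0$ independent of $n$ and $\lambda_0$. Proposition~\ref{pr:w} with $\bar\lambda=\lambda$ gives $\|w\|_{1,a_*}\lesssim\kappa^2$.

Let $s=0$ correspond to $t=0$. Multiply \eqref{Fs} by the decreasing function $\lambda^{-2}\kappa^{-\delta}$ and integrate. Since $ds\lesssim d\lambda/(\kappa\lambda)$ and $(3-\delta)\alpha>2$,
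\[
\int_0^s\lambda^{-2}\kappa^{-\delta}\|w\|_{2,a_*}^2\,ds'\lesssim(\lambda^{in})^{-2}(\kappa^{in})^{4-\delta}+\int_0^s\lambda^{-2}\kappa^{4-\delta}\,ds'\lesssim\Theta(\lambda(s)).
\]
Also $\int_0^s\lambda^3ds'\lesssim\lambda^{3-\alpha}\le\lambda$, and $\Pi\lesssim\kappa^4+\lambda^5$ by \eqref{fine}. Thus \eqref{enflux}, \eqref{fine} and \eqref{init} give $|E_l|\lesssim\Theta(\lambda)$. In particular $E_r$ is bounded, and \eqref{Er} and \eqref{betab} give
\[
\beta=k\kappa\big(1+O(\kappa^{\frac12}+\lambda^{2-\alpha})\big).
\]
We now fix $\lambda_0$ small. Then \eqref{unif} holds, and the assumptions on $\e$ and $\beta$ are strictly improved. Since $d\lambda/dt=\beta/\lambda^2$, we have
\begin{equation}\label{lamn}
\tfrac12(3-\alpha)kt\le\lambda^{3-\alpha}(t)-(\lambda^{in})^{3-\alpha}\le2(3-\alpha)kt .
\end{equation}
As $\|u_n\|_{H^1}\lesssim n$ on $[0,T_n)$, the time $T_n$ is finite and $\lambda(T_n)=\lambda_0$. By \eqref{lamn}, $T_n$ is bounded below by a positive constant for $n$ large.
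\end{proof}

\subsection{Passing to the limit}
Denote by $\lambda_n,\sigma_n,b_n$ the parameters of $u_n$, and translate $u_n$ so that $\sigma_n(t_0)=0$. Fix $t\in(0,t_0]$. By \eqref{lamn}, for $n$ large, $\lambda_n(t)$ is comparable to $t^{1/(3-\alpha)}$. On $[t,t_0]$, the norm $\|u_n\|_{H^1}$ and the position $\sigma_n$ are bounded by a constant $C_t$ independent of $n$.

Apply \eqref{kato1} on $[t,t_0]$, with a cut-off equal to $0$ on $|x|\le A$ and to $1$ on $|x|\ge2A$. Using \eqref{H} at time $t$, we get
\[
\limsup_{A\to\infty}\limsup_{n\to\infty}\int_{|x|>2A}u_n^2(t_0)\lesssim t^{\frac\alpha{3-\alpha}} .
\]
Since $t$ is arbitrary, the left-hand side is zero. A subsequence of $u_n(t_0)$ therefore converges strongly in $L^2$ and weakly in $H^1$. Let $S$ be the solution equal to the limit at time $t_0$. By Lemma~\ref{le:cauchy}(i) and the uniform bounds, $S$ exists on $(0,t_0]$, and $u_n(t)\to S(t)$ strongly in $L^2$ and weakly in $H^1$ for each $t$. Hence $M(S)=M(Q)$. Moreover,
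\[
\|S(t)\|_{L^6}^6=\lim_n\|u_n(t)\|_{L^6}^6\gtrsim t^{-\frac2{3-\alpha}},
\]
so $S$ blows up as $t\downarrow0$.

It remains to compute the energy. The potential terms converge, so for every $t$,
\[
E_0-E(S)=\tfrac12\lim_n\|\partial_x(u_n-S)(t)\|_{L^2}^2 .
\]
Along a subsequence, $(\lambda_n,\sigma_n,b_n)(t)$ converges. The part of $\partial_xu_n(t)$ coming from $Q+bP+\kappa R$ then converges strongly in $L^2$. The remaining part has squared norm $\lambda^{-2}\|w_y\|_{L^2}^2$. By \eqref{Psiw}, \eqref{left} and \eqref{unif},
\[
\|w_y\|_{L^2}^2\lesssim\kappa^{4-\delta}+\int U_y^2(1-\Psi)+\lambda^{12}\lesssim\lambda^2\Theta(\lambda).
\]
Thus $0\le E_0-E(S)\lesssim\Theta(t^{1/(3-\alpha)})$ for all $t$, and $E(S)=E_0$.

Finally, $S(t)$ is within $o(1)$ in $L^2$ of a rescaled and translated copy of $+Q$ as $t\downarrow0$. So Theorem~\ref{th2}, whose proof does not use this section, applies to $S$ with $\iota=+$. This proves Theorem~\ref{th1}. \qed

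\section{Rigidity of minimal mass blow up}\label{sec:rigid}

In this section we prove Theorem~\ref{th2}. We reduce $t_0\le1$ a finite number of times without further mention.

Since $|\int G(u)|\lesssim\|u_x\|_{L^2}^{(p-1)/2}=o(\|u_x\|_{L^2}^2)$ as $t\downarrow0$, Lemma~\ref{le:L}(iv) applies. The sign is constant for small $t$ by continuity. Changing $u$ into $-u$ if necessary, we may assume that \eqref{decomp} holds on $(0,t_0]$, with $\lambda\to0$ and $\|\e\|_{H^1}\to0$ as $t\downarrow0$. As $\lambda^2=o(\kappa)$, Lemma~\ref{le:cons} shows that $\Gamma>0$, that is $\gamma_+>0$, and that \eqref{H} holds. This proves \eqref{th:profile}. By \eqref{rough}, $\sigma'(t)\sim\lambda^{-2}$, and for $s'<s$,
\begin{equation}\label{slow}
s-s'\gtrsim\kappa^{-\frac12}(s')-\kappa^{-\frac12}(s).
\end{equation}
In particular, $s\to-\infty$ as $t\downarrow0$.

Let $\lambda^*(t)=\max_{(0,t]}\lambda$. We call $t_1$ a \emph{record time} if $\lambda(t_1)=\lambda^*(t_1)$. Record times accumulate at $0$.

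\subsection{Decay on the right}
The next lemma follows the monotonicity arguments of \cite{MM00,Me01,MMR2}.

\begin{lemma}\label{le:decay}
Let $t_1$ be a record time and $s_1=s(t_1)$. There is $s'\in[s_1-1,s_1]$ such that $\|w(s')\|_{1,a}\le C_a$ for all $a\in(0,\frac18]$, with $C_a$ independent of $t_1$.
\end{lemma}

\begin{proof}
Let $\lambda_1=\lambda(t_1)$ and $L=4\lambda_1$. For $K\ge1$ and $t\le t_1$, set
\[
\xi(t)=\sigma(t_1)-\frac{t_1-t}{2\lambda_1^2},\qquad z=\frac{x-\xi(t)}L,\qquad H=\frac{Ke^z}{K+e^z}.
\]
Then $0<H_x\le L^{-1}e^z$, $|H_{xx}|\le L^{-1}H_x$ and $H_t+H_{xxx}\le-7L^{-2}H_x$. Since $L$ is small and $|u|^{p+1}\le u^2+u^6$, \eqref{kato1} gives
\[
\frac d{dt}\int u^2H+\int(3u_x^2+6L^{-2}u^2)H_x\lesssim\int u^6H_x .
\]
Write $u=q+r$ with $q=\lambda^{-1/2}Q((x-\sigma)/\lambda)$, so that $\|r\|_{L^2}^2\lesssim\kappa$. Bounding $\|r^2H_x^{1/2}\|_{L^\infty}$ by the $L^1$ norm of its derivative,
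\[
\int r^6H_x\le\|r\|_{L^2}^2\|r^2H_x^{\frac12}\|_{L^\infty}^2\lesssim\kappa^2\int(r_x^2+L^{-2}r^2)H_x .
\]
As $\kappa$ is small and $\lambda\le L/4$, it follows that
\[
\frac d{dt}\int u^2H+\int u_x^2H_x\lesssim\int(q^6+q_x^2+L^{-2}q^2)H_x\lesssim\frac1{L\lambda^2}e^{\frac{\sigma-\xi}L}.
\]
We have $\sigma'\ge\frac34\lambda^{-2}\ge\frac34\lambda_1^{-2}$, so $\sigma(t)-\xi(t)\le-\frac13(\sigma(t_1)-\sigma(t))$. Using $\sigma$ as the variable of integration, we see that the time integral of the right-hand side is $O(1)$. Moreover, $\int u^2(t)H\lesssim1+K\kappa(t)$. Integrate from a time tending to $0$, and then let $K\to\infty$. This gives
\[
\sup_{0<t\le t_1}\int u^2e^z\,dx+\frac1L\int_0^{t_1}\!\!\int u_x^2e^z\,dx\,dt\lesssim1 .
\]
For $s\in[s_1-1,s_1]$, we have $\frac12\lambda_1\le\lambda\le\lambda_1$ and $|\sigma-\xi|\lesssim\lambda_1$. Hence $\int_{y>0}(U^2+U_y^2)e^{y/8}\lesssim1$ for some $s'$ in this interval. For $y<0$ we use \eqref{rough}.
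\end{proof}

\subsection{Almost monotonicity of the scale}
We show that $\lambda$ cannot drop far below its past maximum. The reason is that a mass of order $\kappa$ is left behind soon after each record time, and this mass cannot return.

\begin{lemma}\label{le:mono}
There is $\theta>0$ such that $\lambda\ge\theta\lambda^*$ on $(0,t_0]$.
\end{lemma}

\begin{proof}
Fix $t$, and let $t_1\le t$ be a record time with $\lambda_1:=\lambda(t_1)=\lambda^*(t)$. Let $\kappa_1=\lambda_1^\alpha$, and let $s_1,s'$ be as in Lemma~\ref{le:decay}. For a small constant $\eta_1>0$, let $J$ be the largest interval starting at $s'$ on which
\[
s\le\min\big(s(t),\,s_1+\eta_1\kappa_1^{-1}\big),\qquad \lambda\ge\tfrac12\lambda_1 .
\]
On $J$, apply Proposition~\ref{pr:w} with the constant function $\bar\lambda=\lambda_1$. It gives $\cN^2\lesssim\kappa_1^4+e^{-c(s-s')}$. Hence $\cN\lesssim\kappa_1^2$ and $|\beta|\lesssim\kappa_1$ for $s\ge s_1+\kappa_1^{-1/4}$. Before that time, $|\beta|\lesssim\kappa_1^{1/2}$. Thus $\int_J|\beta|\,ds\lesssim\kappa_1^{1/4}+\eta_1$. We fix $\eta_1$ so small that $\lambda\ge\frac34\lambda_1$ on $J$.

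If $s(t)\in J$, we are done. Otherwise $J$ contains $J'=[s_1+\frac12\eta_1\kappa_1^{-1},\,s_1+\eta_1\kappa_1^{-1}]$. On $J'$, by \eqref{Mr} and $M(u)=M(Q)$,
\[
M_l=(2-\alpha)\Gamma\kappa-2m^2b+O(\kappa^{\frac32}),\qquad 2-\alpha\ge\tfrac12 .
\]
Either $M_l\ge\frac14\Gamma\kappa$ at some point of $J'$, or $b\gtrsim\kappa_1$ on all of $J'$. In the second case, $\cM\gtrsim\kappa_1^2$ on $J'$ by \eqref{fine} and $\int\Psi_y=1$, so $\int_{J'}\cM\,ds\gtrsim\kappa_1$. In both cases, \eqref{massflux} and $M_l\ge0$ give
\[
M_l(t)\ge c\kappa_1-C\int_0^t\lambda^2\,dt'\ge c\kappa_1-C\lambda_1^2\gtrsim\kappa_1 .
\]
Since $M_l(t)\lesssim\kappa(t)$ by \eqref{left}, we obtain $\lambda(t)\gtrsim\lambda_1$. The constants do not depend on $t$ or $t_0$.
\end{proof}

We now apply Proposition~\ref{pr:w} with $\bar\lambda=\lambda^*$, which is allowed by Lemma~\ref{le:mono} and \eqref{rough}. We start from the times $s'$ given by Lemma~\ref{le:decay} for record times tending to $0$. For fixed $s$, \eqref{slow} shows that $e^{-c(s-s')}\kappa^{-4}(s')\to0$. Therefore, on $(0,t_0]$,
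\begin{equation}\label{apriori}
\cN\lesssim\kappa^2,\qquad \beta=-b+O(\kappa^2).
\end{equation}
In particular, Lemma~\ref{le:exp} applies at all times.

\subsection{The blow up rate}
We claim that $\lambda^2E_l=o(\kappa)$ as $t\downarrow0$. By \eqref{left}, $\lambda^2E_l\ge-C\kappa^{5/2}$. For the upper bound, \eqref{enflux} and \eqref{massflux} give
\[
E_l(t)\le C+C\int_{s(t)}^{s(t_0)}\lambda^{-2}\kappa^{\frac32}\cM\,ds .
\]
On the time interval where $2^{-j-1}<\lambda^*\le2^{-j}$, the scale $\lambda$ is comparable to $2^{-j}$ by Lemma~\ref{le:mono}. By \eqref{massflux} and \eqref{left}, the integral of $\cM\,ds$ over this interval is $O(2^{-j\alpha})$. Hence
\[
E_l(t)\lesssim1+\sum_{j\ge0,\ 2^{-j}\ge\lambda(t)}2^{-j(\frac52\alpha-2)}=o\big(\lambda^{\alpha-2}(t)\big),
\]
which proves the claim. Thus $\lambda^2E_r=o(\kappa)$, and \eqref{Er} and \eqref{apriori} yield
\begin{equation}\label{law}
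b\sim-k\kappa,\qquad \beta\sim k\kappa\qquad\text{as }t\downarrow0 .
\end{equation}
So $d\lambda/dt\sim k\lambda^{\alpha-2}$ and $\lambda^{3-\alpha}\sim(3-\alpha)kt$. Since $3-\alpha=\frac{p+1}2$ and $(3-\alpha)k=\ell$, this is \eqref{th:rate}.

\subsection{Energy of the tail}
It remains to exclude $p\ge\frac{11}3$. Assume $\alpha\le\frac23$. Then \eqref{fine} gives $\Pi\lesssim\kappa^5$. By \eqref{law}, $ds$ is comparable to $d\lambda/(\kappa\lambda)$. Integrating the first inequality in \eqref{enflux},
\begin{equation}\label{upper}
E_l(t)+\frac14\int_{s(t)}^{s(t_0)}\lambda^{-2}\cD\,ds\le C+C\int_{\lambda(t)}^{\lambda(t_0)}\lambda^{4\alpha-3}\,d\lambda .
\end{equation}

Next we bound $E_l$ from below. Let $Y=\int U_y^2(1-\Psi)$. For $y\le-D$, we have $1-\Psi\ge\frac12$. So the Gagliardo-Nirenberg inequality on this half-line and $M_l\lesssim\kappa$ give
\[
\sup_{y\le-D}U^4\lesssim\kappa Y .
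\]
By \eqref{apriori}, $|w(-D)|\lesssim e^{aD/2}\cN\lesssim\kappa^{2-\delta/2}$. Hence $U(-D)=2mb+o(\kappa)$, and \eqref{law} implies
\[
Y\gtrsim\kappa^3 .
\]
The potential energy on the left is negligible in comparison. Indeed, using $Y\gtrsim\kappa^3$ and $p<5$,
\[
\int_{y<-D}\big(U^6+\kappa|U|^{p+1}\big)\lesssim\kappa^2Y+\kappa^2(\kappa Y)^{\frac{p-1}4}\lesssim(\kappa^2+\kappa^{p-2})Y=o(Y).
\]
For $y\ge-D$, we have $1-\Psi\le8\Psi_y$, so this region contributes $O(\Pi)=o(Y)$. Therefore
\begin{equation}\label{lower}
E_l\gtrsim\lambda^{-2}Y\gtrsim\lambda^{3\alpha-2}.
\end{equation}

\emph{Case $p>\frac{11}3$.} Here $3\alpha-2<0$, and the right-hand side of \eqref{upper} is $o(\lambda^{3\alpha-2})$ as $t\downarrow0$. This contradicts \eqref{lower}.

\emph{Case $p=\frac{11}3$.} Here $\alpha=\frac23$, and the right-hand side of \eqref{upper} is bounded. Since $E_l\ge0$,
\begin{equation}\label{finite}
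\int_{-\infty}^{s(t_0)}\lambda^{-2}\cD\,ds<\infty .
\end{equation}
Consider the height of the tail, $h=\int U\Psi_y$. By \eqref{eqU} and $D_s=-48\beta$,
\[
h_s-\frac\beta2h=\int U_{yy}\Psi_{yy}+\int\big(\omega-f_\kappa'(U)\big)U_y\Psi_y .
\]
Since $\int(1+\omega^2)\Psi_y\lesssim1$, the Cauchy-Schwarz inequality gives $|(\lambda^{-1/2}h)_s|\lesssim\lambda^{-1/2}\cD^{1/2}$. On the other hand, $h=2mb+O(\kappa^{3/2})$ by \eqref{fine}. By \eqref{law}, $|\lambda^{-1/2}h|$ is comparable to $\lambda^{1/6}$, and in particular tends to $0$ as $s\to-\infty$. Moreover, $\int_{-\infty}^s\lambda\,ds'\lesssim\lambda^{1/3}(s)$. Integrating from $-\infty$ and using \eqref{finite},
\[
\lambda^{\frac16}(s)\lesssim\Big(\int_{-\infty}^s\lambda^{-2}\cD\,ds'\Big)^{\frac12}\Big(\int_{-\infty}^s\lambda\,ds'\Big)^{\frac12}=o\big(\lambda^{\frac16}(s)\big)\qquad\text{as }s\to-\infty .
\]
This contradiction completes the proof of Theorem~\ref{th2}. \qed

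\end{document}
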